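\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Chat}{\widehat{\mathscr{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\LS}{\mathcal{L}[\mathcal{S}^\dagger]}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
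\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\md}{\mathsf{mod}}
\newcommand{\coop}{^{\mathsf{coop}}}
\newcommand{\ext}[1]{\mathbin{\triangleright^{#1}}}
\newcommand{\ce}{\mathbin{\triangleright}}
\newcommand{\lsl}{/\!\!/}

\title{Multimodal Adjoint Type Theory in Pro-Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shulman's theorem that Multimodal Adjoint Type Theory (MATT) can be interpreted in a diagram of locally cartesian closed categories whose functors need not have left adjoints. As contexts we take left exact functors to sets. A context lock is then precomposition, context extension is given by a polynomial functor, and the rules for function types and for both kinds of modality are witnessed by identity maps. The argument needs only finite limits, however large the mode theory is, which answers a question of Shulman. It also lets every modality annotate variables. From this model we then deduce his original statements about the co-dextrification.
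\end{abstract}

\section{Introduction}

\emph{Context locks} are the device by which the modal type theories MTT~\cite{mtt} and FitchTT~\cite{fitch} control which hypotheses may be used under a modal operator. As in~\cite{ls}, these theories are parametrized by a 2-category of modes. A morphism $\mu:p\to q$ gives a lock $\Gamma\mapsto\Gamma/\mu$ on contexts and a modal operator on types, and the rules make the lock behave like a left adjoint of the operator. Hence the direct semantics asks for left adjoints, which inverse image functors, for instance, often lack.

Shulman~\cite{shulman} removed this requirement. He combined the two theories into Multimodal Adjoint Type Theory (MATT), and interpreted it in any $\kappa$-small diagram of locally cartesian closed categories in which $\kappa$-small limits exist and are preserved~\cite[Theorem 6.3]{shulman}. His proof replaces each category by an oplax limit, the \emph{co-dextrification}. It builds two families of right adjoints, lifts local cartesian closure by a gluing theorem, and then gives a coherence argument for each type former.

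We will show that a different choice of contexts makes nearly all of this work unnecessary. The resulting theorem (Theorem~\ref{thm:main}) is also stronger: the diagram can have any size, and its functors need only preserve finite limits. This answers the first question in~\cite[\S7]{shulman}.

To see the idea, take a single left exact functor $\C_\mu:\C_p\to\C_q$ and an object $X\in\C_q$. The missing object $X/\mu$ should represent the functor
\[ V\longmapsto \C_q(X,\C_\mu V). \]
Now in the local universes model~\cite{lw}, a type over a context is a map $E\to V$ together with a map from the context to $V$, and a term is a lift to $E$. Types and terms thus mention only maps \emph{out of} the context, and the displayed functor supplies these whether or not it is representable. So we admit every left exact functor $\Gamma:\C_q\to\Set$ as a context, and put $\Gamma/\mu=\Gamma\circ\C_\mu$.

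It remains to extend such a context by a type. A map out of an extended context is a function of the new variable, and these functions are classified by the polynomial functor of $E\to V$. Thus extension is also a precomposition, followed by passage to a fibre (Lemma~\ref{lem:ext}). Verifying its universal property is the only real calculation in the proof. After that, a term under a binder or a lock is \emph{literally} a term of the corresponding function type or modal type, so no coherence problem is left.

Most of the ingredients are known. Left exact functors to sets are pro-objects, and precomposition is the classical pro-left adjoint~\cite[Expos\'e I, \S8]{sga4}. The formulas for $\Pi$ and $\Sigma$ follow~\cite{lw,awodey}. Birkedal et al.~\cite{dra} obtain a dependent right adjoint from an existing adjunction by means of local universes, and Shulman also defines modal types by applying a functor to the local universe. That dependent right adjoints yield models of MTT, and that precomposition gives strictly functorial locks on presheaves, is in~\cite{mtt}. Kavvos~\cite{kavvos} uses filters and product-preserving functors in the semantics of non-dependent modal logic. Our contribution is to use pro-objects as the contexts of a dependent theory, with an explicit formula for context extension.

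The proof occupies Sections~\ref{sec:pro} and~\ref{sec:matt} and the first paragraph of Section~\ref{sec:diagrams}. Since Shulman's statements name his own category of contexts, we derive them as well in Section~\ref{sec:codex}, on which nothing earlier depends. From~\cite{shulman} we assume only definitions.

\section{Models of MATT}

We begin by recalling what has to be constructed~\cite[\S\S2--3]{shulman}. An \textbf{adjoint mode theory} is a 2-category $\M$ with four distinguished classes of morphisms, named tangible, sharp, transparent and sinister. Identities are sharp and transparent, $\varrho\mu$ is tangible whenever $\varrho$ is transparent and $\mu$ is sharp, and each sinister $\mu$ has a specified right adjoint $\mu^\dagger$.

\begin{example}\label{eg:ls}
Given a class $\cS$ of morphisms in a 2-category $\cL$, form $\LS$ by freely adding a right adjoint to each member of $\cS$. The morphisms of $\cS$ are sinister and those of $\cL$ are transparent. A morphism is sharp, and tangible, if it is isomorphic to $\mu\nu^\dagger$ with $\mu\in\cL$ and $\nu\in\cS$; the factor $\nu^\dagger$ may be absent.
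\end{example}

\begin{definition}\label{def:model}
A \textbf{model of MATT} over $\M$ consists of the following.
\begin{itemize}
\item[(a)] A strict 2-functor $\D:\M\coop\to\Cat$ such that each $\D_p$ has a terminal object. For $\mu:p\to q$ we write the lock $\D_q\to\D_p$ as $(-)/\mu$. Each $\Gamma\in\D_p$ has a set $\Ty(\Gamma)$ of types and sets $\Tm(\Gamma,A)$ of terms, on which substitutions $\theta:\Delta\to\Gamma$ act strictly functorially by $(-)[\theta]$.
\item[(b)] For tangible $\mu$ and $A\in\Ty(\Gamma/\mu)$, a map $\p:\Gamma\ext\mu A\to\Gamma$ and a term $\q$ of $A[\p/\mu]$ with this universal property: for each $\theta:\Delta\to\Gamma$ and each term $e$ of $A[\theta/\mu]$, there is a unique $\sigma:\Delta\to\Gamma\ext\mu A$ with $\p\sigma=\theta$ and $\q[\sigma/\mu]=e$. We write $\sigma=\langle\theta,e\rangle$, and omit $\mu$ when it is an identity.
\item[(c)] For sharp $\mu$, $A\in\Ty(\Gamma/\mu)$ and $B\in\Ty(\Gamma\ext\mu A)$, a type $\Pi(A,B)\in\Ty(\Gamma)$ and a bijection $\Tm(\Gamma,\Pi(A,B))\cong\Tm(\Gamma\ext\mu A,B)$.
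\item[(d)] For sharp $\mu$ and $A\in\Ty(\Gamma/\mu)$, a \textbf{positive modality} $\mu\Box A\in\Ty(\Gamma)$ and a function $\md:\Tm(\Gamma/\mu,A)\to\Tm(\Gamma,\mu\Box A)$. For transparent $\varrho$ and $A\in\Ty(\Gamma/\varrho\mu)$, these give
\[ \ell=\langle\p,\md(\q)\rangle:\Gamma\ext{\varrho\mu}A\longrightarrow\Gamma\ext\varrho(\mu\Box A). \]
For each type $B$ over the codomain, we require a chosen section of the function $(-)[\ell]$ from terms of $B$ to terms of $B[\ell]$.
\item[(e)] For sinister $\mu$ and $A\in\Ty(\Gamma/\mu^\dagger)$, a \textbf{negative modality} $\mu\Diamond A\in\Ty(\Gamma)$ and a bijection $\Tm(\Gamma,\mu\Diamond A)\cong\Tm(\Gamma/\mu^\dagger,A)$.
\end{itemize}
The data in (c)--(e) must commute strictly with each $\theta:\Delta\to\Gamma$, which acts on locked contexts by $\theta/\mu$ and on extended ones by $\theta^+=\langle\theta\p,\q\rangle$. The model is \textbf{extensional} if each mode also has unit, $\Sigma$- and extensional identity types.
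\end{definition}

This is the definition of~\cite[\S3]{shulman} written in terms of elements. There, (b) is phrased as representability, (c) as a pushforward, the sections in (d) as diagonal fillers, and (e) as a pullback of presheaves.

For us, locally cartesian closed categories have finite limits, and \textbf{lex} means preserving finite limits. We take $\Set$ to be the category of sets in a universe containing the given diagram.

\section{Pro-completion}\label{sec:pro}

\begin{assumption}
Throughout this section, $\C$ is a locally cartesian closed category, with chosen finite limits and pushforwards.
\end{assumption}

\begin{definition}
The \textbf{pro-completion} $\Pro(\C)$ is the opposite of the category of lex functors $\C\to\Set$. We call its objects contexts and its morphisms substitutions.
\end{definition}

It helps to think of $x\in\Gamma(X)$ as a map from $\Gamma$ to $X$. For $f:X\to Y$ we write $f(x)$ for $\Gamma(f)(x)$. Since $\Gamma$ is lex, its elements at a finite limit are compatible tuples, so $f(x,y)$ makes sense when $f$ is defined on a product or pullback. A substitution $\theta:\Delta\to\Gamma$ is a family of functions $(-)[\theta]:\Gamma(X)\to\Delta(X)$ with $f(x)[\theta]=f(x[\theta])$. By the Yoneda lemma, $hX=\C(X,-)$ defines a fully faithful functor $h:\C\to\Pro(\C)$, and substitutions $\Gamma\to hX$ are elements of $\Gamma(X)$. In particular, $h1$ is terminal.

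\begin{definition}
A \textbf{type} over $\Gamma$ is a pair $A=(u,a)$ of a morphism $u:E\to V$ of $\C$ and an element $a\in\Gamma(V)$. A \textbf{term} of $A$ is an element $e\in\Gamma(E)$ with $u(e)=a$. Substitution acts on $a$ and $e$ and leaves $u$ alone, so it is strictly functorial.
\end{definition}

For $u:E\to V$, let $P_u:\C\to\C/V$ be the right adjoint of $(-)\times_VE$. Informally, a point of $P_uY$ is a point $a$ of $V$ with a function from the fibre $E_a$ to $Y$. We write $\pi:P_uY\to V$ for the structure map and $\ev:P_uY\times_VE\to Y$ for the counit. Transposing projections gives maps $\const:V\times Y\to P_uY$ and $\id:V\to P_uE$ over $V$, characterized by
\begin{equation}\label{eq:beta}
\ev(\const(a,y),e)=y,\qquad \ev(\id(a),e)=e\qquad\text{whenever }u(e)=a.
\end{equation}

\begin{lemma}\label{lem:ext}
For a type $A=(u,a)$ over $\Gamma$, define
\[ (\Gamma\ce A)(Y)=\{\,t\in\Gamma(P_uY)\mid\pi(t)=a\,\},\qquad y[\p]=\const(a,y),\qquad \q=\id(a). \]
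Then $\Gamma\ce A$ is a context extension of $\Gamma$ by $A$, with pairing given by $t[\langle\theta,e\rangle]=\ev(t[\theta],e)$.
\end{lemma}
\begin{proof}
The functor $\Gamma\ce A$ is the composite of three lex functors
\[ \C\xrightarrow{\;P_u\;}\C/V\xrightarrow{\;\Gamma\;}\Set/\Gamma(V)\xrightarrow{\text{fibre at }a}\Set, \]
so it is a context. Since $\const$ is natural in $Y$, $\p$ is a substitution. The maps $P_u(u)\circ\id$ and $\const\circ(1,1):V\to P_uV$ both have transpose $u$, so $u(\q)=a[\p]$. Thus $\q$ is a term of $A[\p]$.

Suppose given $\theta:\Delta\to\Gamma$ and $e\in\Delta(E)$ with $u(e)=a[\theta]$. For $t\in(\Gamma\ce A)(Y)$ we have $\pi(t[\theta])=u(e)$, so $\ev(t[\theta],e)\in\Delta(Y)$ is defined. This is natural in $Y$ because $\ev$ is. By~\eqref{eq:beta}, it sends $y[\p]$ to $y[\theta]$ and $\q$ to $e$.

For uniqueness, let $\eta:P_uY\to P_u(P_uY\times_VE)$ be the unit. Comparing transposes gives
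\[ P_u(\mathrm{pr}_1)\circ\eta=\const\circ(\pi,1),\qquad P_u(\mathrm{pr}_2)\circ\eta=\id\circ\pi,\qquad P_u(\ev)\circ\eta=1. \]
Let $t\in(\Gamma\ce A)(Y)\subseteq\Gamma(P_uY)$. The first two equations say that $\eta(t)\in(\Gamma\ce A)(P_uY\times_VE)$ is the pair $(t[\p],\q)$. The third then says that $t=\ev(t[\p],\q)$ in the context $\Gamma\ce A$. Hence every $\sigma:\Delta\to\Gamma\ce A$ satisfies $t[\sigma]=\ev(t[\p\sigma],\q[\sigma])$.
\end{proof}

For $\theta:\Delta\to\Gamma$, the assignment $t\mapsto t[\theta]$ is a substitution $\Delta\ce A[\theta]\to\Gamma\ce A$ that commutes with $\p$ and preserves $\q$. By uniqueness, therefore,
\begin{equation}\label{eq:plus}
t[\theta^+]=t[\theta].
\end{equation}

\begin{lemma}\label{lem:mltt}
$\Pro(\C)$ has $\Pi$-, $\Sigma$-, unit and extensional identity types, all strictly stable under substitution.
\end{lemma}
\begin{proof}
Let $A=(u,a)$ be a type over $\Gamma$, and $B=(v:F\to W,\,b)$ a type over $\Gamma\ce A$. Thus $b\in\Gamma(P_uW)$ and $\pi(b)=a$. Put
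\[ \Pi(A,B)=(P_uv,\,b). \]
A term of this type is an element $t\in\Gamma(P_uF)$ with $(P_uv)(t)=b$. Such a $t$ automatically has $\pi(t)=a$, so this is also the definition of a term of $B$. We take the bijection to be the identity.

Next, let $S\subseteq P_uW\times E\times F$ be the finite limit consisting of the triples $(b',e,f)$ with $u(e)=\pi(b')$ and $v(f)=\ev(b',e)$. Put $\Sigma(A,B)=(\mathrm{pr}_1:S\to P_uW,\,b)$. Since $\ev(b,e)=b[\langle1,e\rangle]$, a term of this type amounts to a term $e$ of $A$ and a term $f$ of $B[\langle1,e\rangle]$.

For terms $e,e'$ of $A$, the identity type is the diagonal $E\to E\times_VE$ with the element $(e,e')$. It has one term if $e=e'$ and none otherwise. The unit type is $1\to1$ with the unique element of $\Gamma(1)$.

In each case the chosen morphism of $\C$ depends only on $u$ and $v$. The chosen element and the bijection on terms commute with substitution, by~\eqref{eq:plus}.
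\end{proof}

\section{MATT in the pro-completion}\label{sec:matt}

\begin{assumption}\label{ass:strict}
Let $\M$ be an adjoint mode theory and $\C:\M\to\Cat$ a strict 2-functor, with each $\C_p$ locally cartesian closed and each $\C_\mu$ lex.
\end{assumption}

\begin{definition}
For $\mu:p\to q$ and $\Gamma\in\Pro(\C_q)$, the \textbf{lock} is $\Gamma/\mu=\Gamma\circ\C_\mu\in\Pro(\C_p)$. A 2-cell $\alpha:\mu\Rightarrow\nu$ acts by the transformation $\Gamma\C_\alpha$, which is a substitution $\Gamma/\nu\to\Gamma/\mu$.
\end{definition}

A type $A=(u:E\to V,\,a)$ over $\Gamma/\mu$ has $a\in\Gamma(\C_\mu V)$. So it gives a type
\[ \mu_*A=(\C_\mu u,\,a)\in\Ty(\Gamma). \]
Directly from the definitions, we have \emph{equalities}
\begin{equation}\label{eq:dra}
\Tm(\Gamma,\mu_*A)=\Tm(\Gamma/\mu,A),\qquad(\mu_*A)[\theta]=\mu_*(A[\theta/\mu]),\qquad\varrho_*\mu_*A=(\varrho\mu)_*A,
\end{equation}
and $\theta$ and $\theta/\mu$ act by the same function on the first of these sets.

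\begin{theorem}\label{thm:strict}
The categories $\Pro(\C_p)$ form an extensional model of MATT over $\M$.
\end{theorem}
\begin{proof}
We follow Definition~\ref{def:model}.

(a) Precomposition is strictly 2-functorial. The rest of the structure, including the extensional type formers, comes from Section~\ref{sec:pro}.

(b) Put $\Gamma\ext\mu A=\Gamma\ce\mu_*A$. By Lemma~\ref{lem:ext}, a map into it is a substitution $\theta$ with a term of $(\mu_*A)[\theta]$. By~\eqref{eq:dra}, that is a term of $A[\theta/\mu]$.

(c) Take the ordinary function type $\Pi(\mu_*A,B)$ of Lemma~\ref{lem:mltt}.

(d) Put $\mu\Box A=\mu_*A$ and let $\md$ be the identity. By~\eqref{eq:dra}, the domain and codomain of $\ell$ are both $\Gamma\ce(\varrho\mu)_*A$, and $\ell=\langle\p,\q\rangle$ is the identity. So the identity is the required section.

(e) Put $\mu\Diamond A=(\mu^\dagger)_*A$, with the identity bijection.

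Stability under substitution follows from Lemma~\ref{lem:mltt} and~\eqref{eq:dra}.
\end{proof}

\section{Diagrams of categories and topoi}\label{sec:diagrams}

We use the standard fact that a pseudofunctor from a small 2-category to $\Cat$ is pseudonaturally equivalent to a strict 2-functor~\cite{power}. (By the bicategorical Yoneda lemma, one can replace $\C_p$ by the category of pseudonatural transformations $\cL(p,-)\to\C$.)

\begin{theorem}\label{thm:main}
Let $\cS$ be a class of morphisms in a 2-category $\cL$. Let $\C:\cL\to\Cat$ be a pseudofunctor whose values are locally cartesian closed categories and lex functors, and which sends the members of $\cS$ to left adjoints. Then, after $\C$ is replaced by an equivalent strict 2-functor, the categories $\Pro(\C_p)$ form an extensional model of MATT over $\LS$. This remains true if all morphisms of $\LS$ are declared tangible, sharp and transparent.
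\end{theorem}
\begin{proof}
The hypotheses are invariant under equivalence, so we may take $\C$ to be strict. Choose a right adjoint, unit and counit for $\C_\nu$ for each $\nu\in\cS$. By the universal property of $\LS$, these extend $\C$ to a strict 2-functor on $\LS$. Right adjoints are lex, so Theorem~\ref{thm:strict} applies, whichever morphisms are tangible, sharp or transparent.
\end{proof}

The next theorem makes precise that this is an interpretation \emph{in the given diagram}. A type $A=(u,a)$ over $hX$ has $a:X\to V$, and we write $|A|$ for the object $X\times_VE$ of $\C_p/X$.

\begin{theorem}\label{thm:rep}
Let $X\in\C_p$ and $A\in\Ty(hX)$.
\begin{enumerate}
\item Every object of $\C_p/X$ is isomorphic to one of the form $|A|$, and the terms of $A$ are the sections of $|A|\to X$.
\item We have $hX\ce A\cong h|A|$, with $\p$ and $\q$ corresponding to the two projections. Under this isomorphism, $\Pi$-, $\Sigma$- and identity types are pushforwards, composites and equalizers in $\C_p$.
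\item For $\mu:p\to q$, let $\varepsilon:h(\C_\mu X)/\mu\to hX$ be the substitution $x\mapsto\C_\mu x$. Then $|\mu_*(A[\varepsilon])|\cong\C_\mu|A|$ over $\C_\mu X$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first claim, $f:Y\to X$ is isomorphic to $|(f,1_X)|$, and lifts of $a$ through $u$ are sections of the pullback. For the second, $(hX\ce A)(Y)=(\C_p/V)(X,P_uY)\cong\C_p(X\times_VE,Y)$. The type formers are then identified by restricting their universal properties to representable contexts. For the third, $\mu_*(A[\varepsilon])=(\C_\mu u,\C_\mu a)$, and $\C_\mu$ preserves pullbacks.
\end{proof}

In particular, a context built from the empty one by adding variables, with any modal annotations, is representable. Types and terms in such a context denote objects and morphisms of $\C_p$ itself, however many locks occur in their derivations.

\begin{corollary}
For any 2-category $\cL$, a pseudofunctor from $\cL\coop$ to Grothendieck topoi and geometric morphisms gives an extensional model of MATT over $\cL[\cL^\dagger]$. For $\mu\in\cL$, the modalities $\mu\Box(-)$ and $\mu\Diamond(-)$ denote its inverse and direct image functors.\qed
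\end{corollary}

For finite $\cL$, this is the interpretation given by~\cite[Theorem 6.5]{shulman}.

\begin{example}
Let $\cL$ be freely generated by one endomorphism $\mu$, and let $\C_\mu:\Set\to\Set$ send $Y$ to the set of locally constant functions from Cantor space to $Y$. This functor is a filtered colimit of finite powers, so it is lex and Theorem~\ref{thm:main} applies. It does not preserve countable products, since the coordinate functions of Cantor space are locally constant but their tuple is not. As $\cL$ is infinite, this diagram falls outside the hypotheses of~\cite[Theorem 6.3]{shulman}.
\end{example}

\section{MATT in the co-dextrification}\label{sec:codex}

The main theorem is now proved. Shulman's own formulation says that the co-dextrification carries a model, and he also has a version with restricted classes of types~\cite[Theorems 6.3 and 6.1]{shulman}. We now obtain both from the pro-completion. Assumption~\ref{ass:strict} remains in force.

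\subsection{Display maps}

Suppose each $\C_p$ has a pullback-stable class of \textbf{display maps}, satisfying these conditions.
\begin{itemize}
\item[(D1)] If $\mu$ is sharp and $u$ is a display map, then pushforward along any pullback of $\C_\mu u$ preserves display maps.
\item[(D2)] If $\mu$ is sharp and $u$ is a display map, then $\C_\mu u=u^\mu\circ i$ for a display map $u^\mu$ and a map $i$ such that, for all transparent $\varrho$, every pullback of $\C_\varrho i$ has the left lifting property against display maps.
\item[(D3)] If $\mu$ is sinister, then $\C_{\mu^\dagger}$ preserves display maps.
\end{itemize}
For the maps isomorphic to type projections, these are the pre-$\Pi$-structure and the positive and negative pre-modalities of~\cite[\S5]{shulman}. They hold with $i=1$ if every map is a display map.

\begin{theorem}\label{thm:display}
The categories $\Pro(\C_p)$ form a model of MATT over $\M$ whose types are the pairs $(u,a)$ with $u$ a display map.
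\end{theorem}
\begin{proof}
We keep (a), (b), (c) and (e) from Theorem~\ref{thm:strict}. Negative modalities are types by (D3). For $w=\C_\mu u$, the map $P_wv$ is the pushforward of $\ev^*v$ along the pullback of $w$ to $P_wW$. So function types are types by (D1).

For (d), put $\mu\Box(u,a)=(u^\mu,a)$ and $\md(e)=i(e)$. Given a transparent $\varrho$, write
\[ w=\C_{\varrho\mu}u:G\to U,\qquad w'=\C_\varrho u^\mu:G'\to U,\qquad k=\C_\varrho i:G\to G'. \]
Then $\ell=\langle\p,k(\q)\rangle:\Gamma\ce(w,a)\to\Gamma\ce(w',a)$. By uniqueness in Lemma~\ref{lem:ext}, $\ell$ acts by the restriction map $k^*:P_{w'}\to P_w$. So a type $B=(v:F\to W,\,b)$ and a term $t$ of $B[\ell]$ give an element $(b,t)\in\Gamma(Z)$, where $Z=P_{w'}W\times_{P_wW}P_wF$. The projections of $Z$ transpose to a commutative square
\[
\begin{tikzcd}
Z\times_UG\ar[r]\ar[d,"1\times k"'] & F\ar[d,"v"]\\
Z\times_UG'\ar[r]\ar[ur,dashed] & W.
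\end{tikzcd}
\]
By (D2) it has a filler. Choose one for each $(\varrho,\mu,u,v)$, and transpose it to $s:Z\to P_{w'}F$. The two triangles say that $s(b,t)$ is a term of $B$ and that $s(b,t)[\ell]=t$. This commutes with substitution because $s$ does not depend on $\Gamma$.
\end{proof}

\subsection{Change of contexts}

Now let $\M=\LS$ as in Example~\ref{eg:ls}, and suppose given the following.
\begin{itemize}
\item[(K1)] A strict 2-functor $\K:\M\coop\to\Cat$, valued in categories with finite limits, such that $(-)/\varrho$ has a right adjoint $\K_\varrho$ for each $\varrho\in\cL$.
\item[(K2)] Lex functors $\sL:\K_p\to\C_p$ with fully faithful right adjoints $\sR$.
\item[(K3)] Natural isomorphisms $\sL\K_\varrho\cong\C_\varrho\sL$ for $\varrho\in\cL$.
\end{itemize}
Note that $(-)/\nu^\dagger\cong\K_\nu$ for $\nu\in\cS$, by uniqueness of adjoints. An adjoint modal pre-model~\cite[Definition 5.1]{shulman} provides (K1)--(K3). It also satisfies Assumption~\ref{ass:strict} after strictification: $\C_\varrho\cong\sL\K_\varrho\sR$ is lex, and a reflective subcategory with lex reflector inherits local cartesian closure (apply~\cite[A4.3.1]{elephant} to slices).

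\begin{theorem}\label{thm:transfer}
Give each $\Gamma\in\K_p$ the types and terms that $h\sL\Gamma$ has in Theorem~\ref{thm:display}. Then $\K$ is a model of MATT over $\LS$. It is extensional if every map is a display map.
\end{theorem}
\begin{proof}
Let $\omega\cong\mu\nu^\dagger$ be tangible. By (K3), $\sL(\Gamma/\omega)\cong\C_\nu\sL(\Gamma/\mu)$. So $\sL(-/\omega)$ has a right adjoint $\sR_\omega=\K_\mu\sR\,\C_{\nu^\dagger}$, and (K2) and (K3) give an isomorphism $\sL\sR_\omega\cong\C_\omega$, which we fix. For $\omega=1$ we use $\sR$ and the counit. A map $x:\sL(\Gamma/\omega)\to X$ has a transpose $\Gamma\to\sR_\omega X$. Applying $\sL$ to the transpose gives $\bar x:\sL\Gamma\to\C_\omega X$, naturally in $\Gamma$ and $X$.

For $A=(u,a)$ over $\Gamma/\omega$, put $\Gamma\ext\omega A=\Gamma\times_{\sR_\omega V}\sR_\omega E$. This satisfies (b) by adjointness. Let $\bar A=(u,\bar a)$, a type over $h\sL\Gamma/\omega$. Since $\sL$ is lex, Theorem~\ref{thm:rep} gives
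\[ h\sL(\Gamma\ext\omega A)\;\cong\;h(\sL\Gamma\times_{\C_\omega V}\C_\omega E)\;\cong\;h\sL\Gamma\ext\omega\bar A, \]
naturally in $\Gamma$. Hence $\Pi(\bar A,B)$ satisfies (c). When $\omega=1$ we have $\bar A=A$ and this isomorphism respects $\p$ and $\q$, so in the unrestricted case the extensional type formers carry over too. For sinister $\nu$ we have $h\sL(\Gamma/\nu^\dagger)\cong h\C_\nu\sL\Gamma\cong h\sL\Gamma/\nu^\dagger$, so (e) carries over.

For (d), put $\omega\Box A=(u^\omega,\bar a)$ and $\md(e)=i\circ\bar e$, and let $E'$ be the domain of $u^\omega$. Let $\zeta:\sR_\omega\to\sR\sL\sR_\omega\cong\sR\C_\omega$ be the unit, so that composition with $\zeta$ takes the transpose of $x$ to that of $\bar x$. For transparent $\varrho$, uniqueness of adjoints lets us use $\K_\varrho\sR_\omega$ for $\sR_{\varrho\omega}$ and $\K_\varrho\sR$ for $\sR_\varrho$. Then $\ell$ is the map
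\[ \Gamma\times_{\K_\varrho\sR_\omega V}\K_\varrho\sR_\omega E\longrightarrow\Gamma\times_{\K_\varrho\sR\C_\omega V}\K_\varrho\sR E' \]
induced by $\K_\varrho\zeta_V$ and $\K_\varrho(\sR i\circ\zeta_E)$. But $\sL$ is lex and inverts $\zeta$. So by (K3), $\sL\ell$ is isomorphic to the base change of $\C_\varrho i$ along a map $a':\sL\Gamma\to\C_{\varrho\omega}V$, all naturally in $\Gamma$. Thus $h\sL\ell$ is naturally isomorphic to the map $\ell$ of Theorem~\ref{thm:display} for the type $(u,a')$, and we use the sections chosen there.
\end{proof}

The types here are the pairs $(u,\,\sL\Gamma\to V)$. They are those of~\cite[Theorem 6.1]{shulman}, except that there $u$ is labelled by a type having $u$ as its projection. Choosing a label and an isomorphism for each display map, independently of $\Gamma$, transports all the structure to the labelled types. This proves that theorem.

\subsection{Oplax limits}

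Finally, let $\kappa$ be an infinite regular cardinal. Suppose $\cL$ is $\kappa$-small, and that $\kappa$-small limits exist in each $\C_p$ and are preserved by each $\C_\mu$. Taking $\C$ strict changes what follows only up to equivalence.

The lax slice $\cL\lsl r$ has as objects the morphisms $\mu:p\to r$. Its morphisms $\mu\to\nu$ are the pairs $(\sigma,\,\alpha:\mu\Rightarrow\nu\sigma)$, and its 2-cells are the 2-cells $\sigma\Rightarrow\sigma'$ compatible with $\alpha$ and $\alpha'$. It projects to $\cL$ by $\mu\mapsto p$ and $(\sigma,\alpha)\mapsto\sigma$.

For any 2-category $\cJ$ over $\cL$, let $\Lim(\cJ)$ be the oplax limit of $\C$ restricted to $\cJ$. Its objects are families $\Gamma^j\in\C_j$ with maps $\Gamma^m:\Gamma^{j'}\to\C_m\Gamma^j$ for $m:j\to j'$, such that
\[ \Gamma^{1}=1,\qquad\Gamma^{nm}=\C_n(\Gamma^m)\circ\Gamma^n,\qquad\Gamma^{m'}=\C_\gamma\circ\Gamma^m\quad(\gamma:m\Rightarrow m'). \]
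Its morphisms are families of maps commuting with the $\Gamma^m$. The \textbf{co-dextrification} is $\Chat_r=\Lim(\cL\lsl r)$. The lock for $\varrho:r\to s$ is restriction along the postcomposition 2-functor $\cL\lsl r\to\cL\lsl s$, and $\sL\Gamma$ is the component of $\Gamma$ at the object $1_r$. Finite limits are pointwise, so $\sL$ is lex. Both families of right adjoints in~\cite[\S4]{shulman} are instances of one Kan extension.

\begin{lemma}\label{lem:kan}
If $\cJ$ is $\kappa$-small and $f:\cJ\to\cL\lsl s$ is a 2-functor, then restriction $f^*:\Chat_s\to\Lim(\cJ)$ has a right adjoint $f_*$.
\end{lemma}
\begin{proof}
Let $(f_*\Delta)^\nu$ be the universal object $X$ with maps $x_{j,m}:X\to\C_m\Delta^j$, for $j\in\cJ$ and $m:fj\to\nu$, such that
\begin{equation}\label{eq:cone}
x_{j,m'}=\C_\gamma\circ x_{j,m}\quad(\gamma:m\Rightarrow m'),\qquad x_{j',\,m\circ fk}=\C_m(\Delta^k)\circ x_{j,m}\quad(k:j'\to j).
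\end{equation}
This is a $\kappa$-small limit, so it exists and each $\C_n$ preserves it. For $n:\nu\to\nu'$ we can therefore define $(f_*\Delta)^n$ by $\C_n(x_{j,m})\circ(f_*\Delta)^n=x_{j,nm}$. The three axioms for an object hold after composing with the projections, so they hold.

A map $\Gamma\to f_*\Delta$ is now a family $\psi_{j,m}:\Gamma^\nu\to\C_m\Delta^j$ satisfying~\eqref{eq:cone} and $\psi_{j,nm}=\C_n(\psi_{j,m})\circ\Gamma^n$. The last condition says exactly that $\psi_{j,m}=\C_m(\theta^j)\circ\Gamma^m$, where $\theta^j=\psi_{j,1}$. For such a family, the first equation of~\eqref{eq:cone} is automatic. The second follows from its case $m=1$, which says that $\theta$ is a morphism $f^*\Gamma\to\Delta$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.3]{shulman}}]
The co-dextrification $\Chat$ is an extensional model of MATT over $\LS$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:transfer}, it suffices to check (K1)--(K3). Lemma~\ref{lem:kan} gives right adjoints $\K_\varrho$ of the locks. These extend the locks from $\cL$ to $\LS$, proving (K1). With $\cJ=1$, the lemma also gives a right adjoint $\sR$ of $\sL$.

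To compute $\sL f_*$, note that the category of morphisms from $\mu$ to the object $1_s$ has an initial object $t_\mu=(\mu,1_\mu)$. So for $\nu=1_s$, the first equation of~\eqref{eq:cone} reduces a family to its components $x_j=x_{j,t_{fj}}$. For $\cJ=1$ there is no other condition. Hence the counit $\sL\sR\to1$ is invertible, proving (K2).

For $f$ given by postcomposition with $\varrho:r\to s$, the second equation reduces to
\[ \C_\varrho(\C_\alpha)\circ x_{\mu'}=\C_{\varrho\mu}(\Delta^k)\circ x_\mu\qquad\text{for }k=(\sigma,\alpha):\mu'\to\mu. \]
Taking $k$ to be $t_\mu:\mu\to1_r$ forces $x_\mu=\C_\varrho(\Delta^{t_\mu})\circ x_{1_r}$. Conversely, this formula gives a solution for every $x_{1_r}:X\to\C_\varrho\sL\Delta$, because $\C_\alpha\circ\Delta^{t_{\mu'}}=\Delta^{t_\mu k}=\C_\mu(\Delta^k)\circ\Delta^{t_\mu}$. Thus $\sL\K_\varrho\Delta\cong\C_\varrho\sL\Delta$ naturally in $\Delta$, proving (K3).
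\end{proof}

\section{Conclusion and future work}

With left exact functors as contexts, the interpretation of MATT comes down to one formula for context extension. Infinite limits and the restrictions on tangible and transparent morphisms belong to the co-dextrification, and are not needed to interpret the theory.

We have treated only the type formers needed for the theorems above. Two questions seem natural.
\begin{enumerate}
\item Which further type formers pass from $\C$ to $\Pro(\C)$? In particular, one would like universes, and an analogue of the schema for mode-local type formers in~\cite[\S5.2]{shulman}.
\item Shulman asks whether intensional MATT can be interpreted in every diagram of $(\infty,1)$-topoi. Can such a diagram always be presented so that Theorem~\ref{thm:display}, which places no bound on its size, applies?
\end{enumerate}

\end{document}
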